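# Elementary relative commutants, with and without the Continuum Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farah, Hart, Rørdam and Tikuisis proved that if $D$ has approximately inner half-flip, then $D'\cap C$ is an elementary submodel of every countably saturated, potentially $D$-absorbing algebra $C\supseteq D$. For ultrapowers and sequence algebras they deduced from CH that $D'\cap C\cong C$. We determine exactly which simple subalgebras have elementary relative commutants. We prove the isomorphism theorem for a larger class of subalgebras, with CH replaced by a strictly weaker hypothesis. We also show that its validity for all ultrafilters is equivalent to CH, and that for sequence algebras it is independent of ZFC.

## 1. Introduction

C\*-algebras, subalgebras and homomorphisms are unital, except for hereditary subalgebras. We write $S'$ for the commutant of $S\cup S^*$, and $\prec$ for elementary inclusion. The letters $\mathcal U,\mathcal V$ denote nonprincipal ultrafilters on $\mathbb N=\{1,2,\dots\}$. The letter $\mathcal F$ denotes either such an ultrafilter or the Fréchet filter. Thus $A^{\mathcal F}$ is an ultrapower or $A^\infty=\ell_\infty(A)/c_0(A)$. Both are countably saturated; see [FS2] for the latter.

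### Previous results

Let $D$ be separable with approximately inner half-flip. Let $C\supseteq D$ be countably saturated and potentially $D$-absorbing. For such $C$, the last condition means that $D$ embeds into $S'\cap C$ for every separable $S\subseteq C$. The main results of [FHRT] are the following.

**(I)** [FHRT, Theorems 2 and 2.8] All embeddings of $D$ into $C$ are unitarily conjugate, $D'\cap C$ is countably saturated, and $D'\cap C\prec C^*(D,D'\cap C)\prec C$.

**(II)** [FHRT, Theorem 1, in the form proved in Corollary 2.12] If $C=A^{\mathcal F}$ with $A$ separable, and CH holds, then the inclusion $D'\cap C\to C$ is approximately unitarily equivalent to an isomorphism.

There are analogues for the hyperfinite II$_1$ factor $R$ in ultrapowers of McDuff factors [FHRT, Theorem 3], and for compact group actions [GL]. To my knowledge, neither the half-flip hypothesis nor CH has been weakened since.

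If CH fails, ultrapowers and relative commutants are known to depend on the ultrafilter [F1, FHS, FS1]. Those results compare different ultrafilters. They do not distinguish $D'\cap D^{\mathcal U}$ from $D^{\mathcal U}$.

### New results

The first theorem replaces the hypothesis of (I) by a necessary and sufficient condition for $D'\cap C\prec C$.

**Theorem A.** *Let $C$ be countably saturated, let $B\subseteq C$ be a separable subalgebra, and put $N=B'\cap C$. Assume that $B$ is simple, or that $C$ is elementarily equivalent to a simple infinite-dimensional C\*-algebra. The following are equivalent.*

- (a) *$N\prec C$.*
- (b) *For every separable $S\subseteq C$ there is a homomorphism $B\to S'\cap C$, and any two are conjugate by a unitary of $S'\cap C$.*
- (c) *For all separable $S\subseteq N$ and $T\subseteq C$ there is a unitary $u\in S'\cap C$ with $uTu^*\subseteq N$.*

*These conditions imply that $B$ is simple and nuclear and that $N$ is countably saturated. If $C$ has density character $\aleph_1$, they hold if and only if the inclusion $N\to C$ is approximately unitarily equivalent to an isomorphism.*

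The implications (b)⇒(c)⇒(a) follow by the method of [FHRT]. The new content is that elementarity alone forces (b), nuclearity and simplicity.

**Corollary 1.**

1. *For a separable subalgebra $B\subseteq\mathcal O_2^{\mathcal U}$, we have $B'\cap\mathcal O_2^{\mathcal U}\prec\mathcal O_2^{\mathcal U}$ if and only if $B$ is simple and nuclear.*
2. *Let $A$ be simple, separable and infinite-dimensional, and put $F=A'\cap A^{\mathcal U}$. Then $A$ is strongly self-absorbing if and only if $F\prec C^*(A,F)\prec A^{\mathcal U}$.*

To improve (II), we use the following hypothesis.

**Definition.** Let $A$ and $B$ be separable, with $B$ simple and nuclear. We say that $B$ has a *half-flip over $A$* if there are a separable algebra $E$ and homomorphisms
$$\psi:B\to E,\qquad \chi:E\to A'\cap A^\infty$$
such that $b\mapsto b\otimes1$ and $b\mapsto1\otimes\psi(b)$ are approximately unitarily equivalent in $B\otimes E$.

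The setting of [FHRT] is the case $E=B$, $\psi=\mathrm{id}$. The new condition is strictly weaker: **every** simple separable nuclear $B$ has a half-flip over every $\mathcal O_2$-stable $A$. Indeed, take $E=\mathcal O_2$. By [KP], $B$ embeds into $\mathcal O_2$, any two embeddings are approximately unitarily equivalent, and $B\otimes\mathcal O_2\cong\mathcal O_2$. This includes $B=\mathcal O_3$, whose half-flip is not approximately inner [FHRT, §3].

Call $f:\mathbb N\to\mathbb N$ *divergent* if $\lim_{\mathcal F}f=\infty$. Order functions by $f\le_{\mathcal F}g$ if $\{n:f(n)\le g(n)\}\in\mathcal F$. Let $\operatorname{cf}(\mathcal F)$ be the least size of a cofinal set of functions. Let $\operatorname{lcf}(\mathcal F)$ be the least size of a coinitial set of divergent functions. Both cardinals are uncountable, and for ultrafilters they are regular.

**Theorem B.** *Let $B$ have a half-flip over $A$. Fix any embedding $B\subseteq A^{\mathcal F}$. Then $B'\cap A^{\mathcal F}\prec A^{\mathcal F}$. If*
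$$\operatorname{cf}(\mathcal F)=\operatorname{lcf}(\mathcal F)=\aleph_1,$$
*this inclusion is approximately unitarily equivalent to an isomorphism. If the dominating number $\mathfrak d$ equals $\aleph_1$, this applies to $A^\infty$ and to every $\mathcal U$ with $\operatorname{lcf}(\mathcal U)=\aleph_1$.*

The hypothesis $\mathfrak d=\aleph_1$ is strictly weaker than CH. It holds in random real models, where the continuum can be arbitrarily large. Ultrafilters with $\operatorname{lcf}(\mathcal U)=\aleph_1$ exist in ZFC, by the following theorem of Dow and Shelah [Do, Theorem 2.2]:

**(DS)** For every regular $\kappa$ with $\aleph_1\le\kappa\le2^{\aleph_0}$ there is $\mathcal U$ with $\operatorname{lcf}(\mathcal U)=\kappa$.

**Theorem C.** *Let $B$ be infinite-dimensional with a half-flip over $A$. The following hold for all embeddings of $B$.*

1. *If $B'\cap A^{\mathcal U}\cong A^{\mathcal V}$, then $\operatorname{cf}(\mathcal U)=\operatorname{lcf}(\mathcal U)=\operatorname{cf}(\mathcal V)$. Hence, if $\mathfrak d=\aleph_1$, then $B'\cap A^{\mathcal U}\cong A^{\mathcal U}$ if and only if $\operatorname{lcf}(\mathcal U)=\aleph_1$.*
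2. *If CH fails, there is $\mathcal U$, independent of $A$ and $B$, such that $B'\cap A^{\mathcal U}$ is not isomorphic to any $A^{\mathcal V}$.*
3. *Assume the Open Colouring Axiom and $\mathrm{MA}_{\aleph_1}$. If $A$ is simple, then $B'\cap A^\infty\not\cong A^\infty$.*

Theorem B for ultrafilters and Theorem C(1),(2) also hold for $R$ in tracial ultrapowers of McDuff factors with separable predual (§7). With (II), this gives:

**Corollary 2.** *Let $D$ be a strongly self-absorbing C\*-algebra, or $D=R$. Then CH is equivalent to the statement that $D'\cap D^{\mathcal U}\cong D^{\mathcal U}$ for all $\mathcal U$. In the C\*-case, the statement $D'\cap D^\infty\cong D^\infty$ is independent of ZFC and does not imply CH.*

I do not know whether ZFC alone yields some $\mathcal U$ with $D'\cap D^{\mathcal U}\cong D^{\mathcal U}$.

We use standard facts on nuclearity, quasicentral approximate units and Voiculescu's theorem from [BO], and on order zero maps from [WZ].

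## 2. Two consequences of elementarity

In §§2–4, $C$ is countably saturated, $B\subseteq C$ is separable, and $N=B'\cap C$. We view $C$ inside an auxiliary ultrapower $C^{\mathcal U}$.

**Lemma 2.1.** *Suppose $N\prec C$.*

1. *$B$ embeds into $S'\cap C$ for every separable $S\subseteq C$.*
2. *For every separable subalgebra $T\subseteq C^{\mathcal U}$ there is a homomorphism $\theta:T\to B'\cap C^{\mathcal U}$ fixing $B'\cap T$ pointwise.*

*Proof.* First let $T\subseteq C$ be a separable subalgebra, and let $\bar t$ be a dense sequence in its unit ball. Since $N\prec C$, the quantifier-free type of $\bar t$ over $T\cap N$ is approximately finitely satisfiable in $N$. By saturation, this type together with the conditions $[x_i,b]=0$, $b\in B$, is realized in $C$. Thus
$$\text{there is an embedding }T\to N\text{ fixing }T\cap N. \tag{2.1}$$

(1) For separable $S\subseteq N$, apply (2.1) to $C^*(B,S)$ to get a copy of $B$ in $S'\cap N$. Fix a dense sequence in the unit ball of $B$. Then $N$ satisfies the sentences saying that each finite part of its quantifier-free type is approximately realized by elements approximately commuting with any given finite tuple. Hence so does $C$, and saturation gives (1).

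(2) Choose a dense sequence $\bar t$ in the unit ball of $T$ that includes a dense sequence in the unit ball of $B'\cap T$. Realize its complete type over $B$ by $\bar t_0$ in $C$. Apply (2.1) to $C^*(\bar t_0)$, and let $\bar t_1$ be the image of $\bar t_0$. By saturation of $C^{\mathcal U}$ there is $\bar t_2$ such that $(\bar t,\bar t_2)$ and $(\bar t_0,\bar t_1)$ have the same type over $B$. The assignment $\bar t\mapsto\bar t_2$ defines $\theta$. ∎

## 3. Elementarity forces simplicity and nuclearity

We transport finite-rank operators into $C$ by excising a pure state. For related uses of irreducible representations in relative commutants, see [Ki, F3].

**Proposition 3.1.** *Suppose $N\prec C$. Suppose also that some separable $C_0$ with $B\subseteq C_0\subseteq C$ has an irreducible representation $\pi$ on $H$ in which no nonzero element of $B$ acts as a compact operator. Then $B$ is simple and nuclear.*

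*Proof.* **Step 1: transporting operators.** Fix a unit vector $\xi_0\in H$, with vector state $\omega$, and put $J=\{x\in C_0:\pi(x)\xi_0=0\}$. By Kadison transitivity, $H=\pi(C_0)\xi_0$ and $\ker\omega=J+J^*$. Take $(l_j)$ dense in the unit ball of $J$ and set
$$h=\sum_j2^{-j}l_j^*l_j. \tag{3.1}$$
Since $\omega(h)=0$, the element $h$ is not invertible. Functional calculus and saturation give a positive $e\in C$ with $\|e\|=1$ and $he=0$. Then $Je=0$, and $exe=\omega(x)e^2$ for $x\in C_0$.

For $\xi=\pi(x)\xi_0$, put $\hat\xi=xe$. This is well defined and linear in $\xi$, and $\hat\eta^*\hat\xi=\langle\xi,\eta\rangle e^2$. Write $\xi\eta^*$ for a rank-one operator. For $k\ge1$ define a linear map from the finite-rank operators on $H$ to $C$ by
$$\Theta_k(\xi\eta^*)=\hat\xi\,e^{2k-2}\,\hat\eta^*.$$
These maps preserve adjoints and satisfy
$$\Theta_j(s)\Theta_k(t)=\Theta_{j+k}(st),\qquad b\,\Theta_k(t)=\Theta_k(\pi(b)t)\quad(b\in B).$$

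They are also isometric. Indeed, if $\xi_1,\dots,\xi_m$ are orthonormal, the row $X=(\hat\xi_1,\dots,\hat\xi_m)$ has $|X|=1_m\otimes e$. For an operator $t$ on their span,
$$\|\Theta_k(t)\|=\|X(t\otimes e^{2k-2})X^*\|=\|t\otimes e^{2k}\|=\|t\|.$$

**Step 2: a norm inequality.** Let $\sigma_1,\sigma_2$ be representations of $B$ on nonzero separable spaces $H_1,H_2$. Let $b_1,\dots,b_r\in B$ and $y_1,\dots,y_r\in\sigma_1(B)'$. We claim that
$$\Big\|\sum_i\sigma_1(b_i)y_i\Big\|\le\Big\|\sum_i y_i\otimes\sigma_2(b_i)\Big\|. \tag{3.2}$$

For $j=1,2$, choose finite-rank positive contractions $k_{j,n}$ on $H_j$ that converge strongly to $1$ and asymptotically commute with $\sigma_j(B)$. The finite-rank operators
$$t_{i,n}=y_ik_{1,n}\otimes k_{2,n}$$
asymptotically commute with both $\sigma_1(B)\otimes1$ and $1\otimes\sigma_2(B)$. Choose finite-rank projections $p_n$ with $p_nt_{i,n}p_n=t_{i,n}$ for all $i$.

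By Voiculescu's theorem there are isometries $V_n,W_n:H_1\otimes H_2\to H$ such that, for $b\in B$,
$$\|V_n(\sigma_1(b)\otimes1)-\pi(b)V_n\|\to0,\qquad \|W_n(1\otimes\sigma_2(b))-\pi(b)W_n\|\to0.$$
Define elements of $C^{\mathcal U}$ by
$$s_i=(\Theta_1(W_nt_{i,n}W_n^*))_n,\qquad s_i'=(\Theta_3(V_nt_{i,n}V_n^*))_n,\qquad v=(\Theta_1(V_np_nW_n^*))_n.$$
Then $s_i$ and $s_i'$ commute with $B$, and $vs_iv^*=s_i'$. Lemma 2.1(2) gives a contraction $w=\theta(v)$ that commutes with $B$ and satisfies $ws_iw^*=s_i'$. Hence $\|\sum b_is_i'\|\le\|\sum b_is_i\|$.

By Step 1 and the strong convergence of the $k_{j,n}$, these two norms are the two sides of (3.2). This proves the claim.

**Step 3.** Take $r=1$, $y_1=1$ and $\sigma_1$ faithful. Then (3.2) says that every $\sigma_2$ is faithful, so $B$ is simple. Next let $Y$ be any separable C\*-algebra, and take $\sigma_1$ and the $y_i$ from a faithful representation of $B\otimes_{\max}Y$. Then (3.2) bounds the maximal norm on $B\odot Y$ by the minimal one. So $B$ is nuclear. ∎

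**Corollary 3.2.** *Under either assumption of Theorem A, $N\prec C$ implies that $B$ is simple and nuclear.*

*Proof.* If $B$ is simple, then either $B$ is a matrix algebra or Proposition 3.1 applies with $C_0=B$.

Suppose $C\equiv A$ with $A$ simple and infinite-dimensional. An irreducible representation of $A$ is faithful modulo the compact operators. By Kaplansky density, positive $a,b\in A$ therefore satisfy
$$\sup_{\|x\|\le1}\|axb\|=\|a\|\|b\|,\qquad \sup_{\|x\|,\|y\|\le1}\|[axa,aya]\|\ge\|a\|^4.$$
For the second inequality, use matrix units on two orthonormal approximate eigenvectors of $a$ for the value $\|a\|$.

Both statements pass to a separable $C_0\prec C$ containing $B$. By the first, $C_0$ is prime, so it has a faithful irreducible representation. By the second, its image contains no rank-one projection, and hence no nonzero compact operator. Apply Proposition 3.1. ∎

## 4. Elementarity forces unitary conjugacy

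We first intertwine two commuting copies of $B$ approximately, by rows of unbounded length. Elementarity then reduces the length to two, and finally to one. The intermediate stage is a two-coloured equivalence in the spirit of [MS, BBSTWW].

The first lemma is a standard form of Kirchberg's approximate domination. Rows are multiplied by algebra elements entrywise.

**Lemma 4.1.** *Let $B$ be separable, simple, nuclear and infinite-dimensional. There are finite rows $V_n$ over $B\otimes B$ with $V_nV_n^*=1$ and*
$$\|V_n(b\otimes1)-(1\otimes b)V_n\|\to0\qquad(b\in B).$$

*Proof.* Let $\mathcal K$ be the point-norm closure of the set of maps $b\mapsto\sum_lv_l^*(b\otimes1)v_l$, with finitely many $v_l\in B\otimes B$. It is closed under sums.

Fix a pure state $\omega$ of $B$, and define $h$ as in (3.1). Let $a=f(h)$, where $0\le f\le1$ and $f=1$ near $0$. Shrinking the support of $f$ makes $\|a(b-\omega(b))a\|$ arbitrarily small on any given finite set of $b$'s. Choose a nonzero positive $g$ with $ag=g$. By simplicity, $1=\sum_lz_l^*g^2z_l$ for some $z_l\in B$. Then
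$$\Big\|\sum_lz_l^*gbgz_l-\omega(b)1\Big\|\le\|a(b-\omega(b))a\|.$$
Given $x_1,\dots,x_d,r_1,\dots,r_d\in B$, the choice $v_l=\sum_jx_jgz_l\otimes r_j$ now shows that $\mathcal K$ contains
$$b\mapsto1\otimes\sum_{i,j}\omega(x_i^*bx_j)\,r_i^*r_j.$$

The GNS representation of $\omega$ is faithful modulo the compact operators. By the theorems of Stinespring and Voiculescu, every u.c.p. map $\alpha:B\to M_d$ is therefore a limit of maps $b\mapsto[\omega(x_i^*bx_j)]_{ij}$. By factoring its Choi matrix, every c.p. map $\beta:M_d\to B$ is a finite sum of maps $[t_{ij}]\mapsto\sum t_{ij}r_i^*r_j$. Hence $1\otimes\beta\alpha\in\mathcal K$, and nuclearity gives $1\otimes\mathrm{id}\in\mathcal K$.

We obtain rows with $V_n(b\otimes1)V_n^*\to1\otimes b$. After normalizing, $V_nV_n^*=1$. For $X_n=V_n(b\otimes1)-(1\otimes b)V_n$, expanding the product gives $X_nX_n^*\to0$. ∎

Order zero maps are understood to be completely positive and contractive. They satisfy $\rho(x)\rho(y)=\rho(1)\rho(xy)$. The next lemma is a weak form of the $\mathcal Z$-stability of infinite tensor powers obtained in [OAI]. We give a direct proof.

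**Lemma 4.2.** *Let $B$ be simple, nuclear and infinite-dimensional, and let $L\in\mathbb N$. Some finite tensor power of $B$ contains a contraction $c$ and admits order zero maps $\rho_1,\rho_2$ from $M_L$ such that*
$$\rho_1(1)^8+c\,\rho_2(1)^8c^*\ge2^{-8}.$$

*Proof.* We first recall how to merge order zero maps $\alpha,\beta$ from $M_L$ with commuting ranges (compare [KR]). They induce a homomorphism from the algebra of continuous functions $f:[0,1]^2\to M_L\otimes M_L$ with $f(s,0)\in M_L\otimes1$ and $f(0,t)\in1\otimes M_L$. It sends $s$ to $\alpha(1)$ and $t$ to $\beta(1)$. Let $(u_r)_{r\in[0,1]}$ be a unitary path from $1$ to the flip. The formula
$$x\mapsto(s+t-st)\,u_{t/(s+t)}(x\otimes1)u_{t/(s+t)}^*,$$
with value $0$ at the origin, yields an order zero map $\gamma$ with
$$1-\gamma(1)=(1-\alpha(1))(1-\beta(1)). \tag{4.1}$$

By Glimm's lemma, every nonzero hereditary subalgebra of $B$ receives nonzero order zero maps from all matrix algebras. Using functional calculus, choose an order zero map $\phi:M_L\to B$ and a nonzero positive $g$ with $\phi(1)g=g$. Put $d=1-\phi(1)$, so that $dg=0$.

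Write $[\,\cdot\,]$ for Cuntz classes. By simplicity and Glimm's lemma, choose successively an integer $k$, a nonzero positive $g_0$, and an integer $m$ with
$$[1]\le k[g],\qquad k[g_0]\le[g],\qquad[1]\le m[g_0].$$
The elements $g_j=d^{\otimes(j-1)}\otimes g\otimes1^{\otimes(m-j)}$, for $1\le j\le m$, are pairwise orthogonal, and $[d^{\otimes m}]\le k[g_j]$. Summing over $j$ gives $m[d^{\otimes m}]\le k[1]$. Therefore, in $B\otimes B^{\otimes m}$,
$$[1\otimes d^{\otimes m}]\le m[g_0\otimes d^{\otimes m}]\le k[g_0\otimes1]\le[g\otimes1]. \tag{4.2}$$

By (4.1), there is an order zero map $\rho_1$ with $1-\rho_1(1)=1\otimes d^{\otimes m}$. Put $\rho_2=\phi\otimes1$. By (4.2) there is $c$ with $cc^*=(\frac34-\rho_1(1))_+$ and with $c^*c$ in the hereditary subalgebra generated by $g\otimes1$. Then $c\rho_2(1)=c$. Finally, $t^8+(\frac34-t)_+\ge2^{-8}$ on $[0,1]$. ∎

**Proposition 4.3.** *Suppose $B$ is simple and $N\prec C$. Let $S\subseteq N$ be separable, and let $\psi:B\to S'\cap N$ be a homomorphism. Then some unitary $u\in S'\cap C$ satisfies $ubu^*=\psi(b)$ for all $b\in B$.*

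*Proof.* By Corollary 3.2, $B$ is nuclear, so $C^*(B,\psi(B))\cong B\otimes B$. If $B$ is a matrix algebra, take the flip unitary. So assume that $B$ is infinite-dimensional.

Call $x\in S'\cap C^{\mathcal U}$ an *intertwiner* if $xb=\psi(b)x$ for all $b\in B$. If $x,y$ are intertwiners, then $x^*y$ commutes with $B$ and $xy^*$ commutes with $\psi(B)$. By Łoś's theorem and saturation of $C$, it suffices to find a unitary intertwiner.

Let $V_n=(v_{n,1},\dots,v_{n,L_n})$ be the rows over $C^*(B,\psi(B))$ given by Lemma 4.1. Put $P=C^*(S,B,\psi(B))$.

**Claim.** *For any order zero maps $\rho_n:M_{L_n}\to P'\cap C$, there is an intertwiner $Y$ with $YY^*=(\rho_n(1)^8)_n$.*

For any row $(p_j)$ over $P$, the element $z=\sum_jp_j\rho_n(e_{1j})$ satisfies $zz^*=(\sum_jp_jp_j^*)\rho_n(e_{11})^2$. Apply this to the rows $V_n$ and $V_nb-\psi(b)V_n$. It follows that
$$x=\Big(\sum_jv_{n,j}\rho_n(e_{1j})\Big)_n$$
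is an intertwiner with $xx^*=a^2$, where $a=(\rho_n(e_{11}))_n$.

Both $x^*x$ and $xx^*$ commute with $B$. Applying Lemma 2.1(2) to $C^*(S,x)$ gives $w=\theta(x)$, commuting with $S$ and $B$, such that $w^*w=x^*x$ and $ww^*=xx^*$. Then $y=xw^*$ is an intertwiner and $yy^*=y^*y=a^4$. In particular $y$ commutes with $a$.

The maps
$$\Lambda_n(z)=\sum_j\rho_n(e_{j1})\,z\,\rho_n(e_{1j})$$
are completely positive contractive $P$-bimodule maps on $C$. The induced map $\Lambda$ on $C^{\mathcal U}$ satisfies $\Lambda(z)\Lambda(z')=\Lambda(za^2z')$. Hence $Y=\Lambda(y)$ is an intertwiner, and
$$YY^*=\Lambda(ya^2y^*)=\Lambda(a^6)=(\rho_n(1)^8)_n.$$
This proves the claim.

By Lemma 2.1(1), every finite tensor power of $B$ embeds into $P'\cap C$. Lemma 4.2 with $L=L_n$ therefore gives $\rho_{1,n},\rho_{2,n},c_n$ in $P'\cap C$. Apply the claim to both sequences of maps, and multiply the second intertwiner on the left by $(c_n)_n$. We get intertwiners $Y_1,Y_2$ with
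$$q:=Y_1Y_1^*+Y_2Y_2^*\ge2^{-8}.$$
Since $q$ commutes with $S$ and $\psi(B)$, the row $Z=q^{-1/2}(Y_1,Y_2)$ consists of intertwiners. Also $ZZ^*=1$, and the entries of $Z^*Z$ commute with $B$.

A second use of Lemma 2.1(2) gives a row $W=\theta(Z)$, with entries commuting with $S$ and $B$, such that $WW^*=1$ and $W^*W=Z^*Z$. Then $ZW^*$ is a unitary intertwiner. ∎

**Proof of Theorem A.** (a)⇒(b). By Corollary 3.2, $B$ is simple and nuclear. Existence is Lemma 2.1(1). Given $\phi_1,\phi_2:B\to S'\cap C$, choose an embedding $\psi:B\to C$ commuting with $S$, $B$, $\phi_1(B)$ and $\phi_2(B)$. By Proposition 4.3 with the empty set in place of $S$, the algebra $\psi(B)$ is unitarily conjugate to $B$. So $\psi(B)'\cap C\prec C$. Now apply Proposition 4.3 to $\psi(B)$, $S$ and $\phi_i\psi^{-1}$. It shows that each $\phi_i$ is conjugate to $\psi$ in $S'\cap C$.

(b)⇒(c). Choose $\psi:B\to(S\cup T)'\cap C$, and a unitary $u\in S'\cap C$ with $u\psi(b)u^*=b$ for all $b$. Then $uTu^*\subseteq N$.

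Finally, [FHRT, Theorem 2.11] states that (c) implies that $N\prec C$, that $N$ is countably saturated, and, in density $\aleph_1$, that the inclusion is approximately unitarily equivalent to an isomorphism. Conversely, an inclusion with the last property is elementary [FHRT, Lemma 1.3]. ∎

## 5. Proof of Theorem B

Let $E,\psi,\chi$ witness that $B$ has a half-flip over $A$. Put $C=A^{\mathcal F}\supseteq B$ and $N=B'\cap C$. Fix a dense sequence $(b_i)$ in the unit ball of $B$, with contractive lifts $(b_{i,n})_n$.

Without CH, $C$ need not have density $\aleph_1$. We therefore run the intertwining of [FHRT, Theorem 2.11] on certain nonseparable sets. A similar use of $\mathfrak d=\aleph_1$ appears for the Calkin algebra in [F2].

Say that a statement holds *for all slow $f$* if there is a divergent $f_0$ such that it holds for all divergent $f\le_{\mathcal F}f_0$. Finitely many such statements hold simultaneously for all slow $f$.

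**Lemma 5.1.** *If $P_k\in\mathcal F$ for all $k$, then $\{n:n\in P_{f(n)}\}\in\mathcal F$ for all slow $f$.*

*Proof.* For $n\in P_1$ take $f_0(n)=\max\{k\le n:n\in P_1\cap\dots\cap P_k\}$. Elsewhere put $f_0(n)=1$. ∎

Given nonempty finite subsets $K_n$ of the unit ball of $A$, call the image of $\prod_nK_n$ in $C$ a *box*. Boxes in $C^2$ are defined in the same way from finite sets of pairs. A set is *small* if it is a countable union of boxes.

Countable sets of contractions are small. Unitaries of $C$ lift to sequences of unitaries, so unitary conjugates of small sets are small.

The next lemma is an instance of Kirchberg's $\varepsilon$-test [Ki].

**Lemma 5.2.** *Let $Q_1,Q_2,\dots$ be boxes in $C^2$. Suppose that for each $m$ there is a unitary $u_m$ with $\|u_mx-yu_m\|\le1/m$ for all $(x,y)\in Q_1\cup\dots\cup Q_m$. Then some unitary $u$ satisfies $ux=yu$ for all $(x,y)\in\bigcup_jQ_j$.*

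*Proof.* Let the finite sets $Q_{j,n}$ define $Q_j$, and lift $u_m$ to unitaries $u_{m,n}$. Choosing a maximizing pair in each $Q_{j,n}$ shows that
$$P_m=\Big\{n:\max_{j\le m}\ \max_{(x,y)\in Q_{j,n}}\|u_{m,n}x-yu_{m,n}\|<2/m\Big\}\in\mathcal F.$$
Take $u=(u_{f(n),n})_n$ for a slow $f$. ∎

**Lemma 5.3.**

1. *For every small $X\subseteq C$ there is a homomorphism $E\to X'\cap N$.*
2. *For small $X\subseteq N$ and $Y\subseteq C$ there is a unitary $u\in X'\cap C$ with $uYu^*\subseteq N$.*

*Proof.* (1) Add the $b_i$ to $X$, and let $(K_{j,n})_n$ define the $j$th box of $X$. Lift $\chi$ to a sequence of maps $\chi_k:E\to A$, and let $(e_i)$ be dense in $E$. Choose $k(n)\ge n$ so large that
$$\|[\chi_{k(n)}(e_i),x]\|<1/n\qquad(i,j\le n,\ x\in K_{j,n}).$$
Then $(\chi_{k(n)})_n$ induces the required homomorphism.

(2) By (1), choose $\chi':E\to(X\cup Y)'\cap N$. Multiplication gives a homomorphism $B\otimes E\to X'\cap C$. Hence $\chi'\psi$ is approximately unitarily equivalent to the inclusion of $B$, by unitaries commuting with $X$.

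Apply Lemma 5.2 to the pairs $(x,x)$, $x\in X$, and $(\chi'\psi(b_i),b_i)$. We get a unitary $u\in X'\cap C$ with $u\chi'\psi(b)u^*=b$ for all $b\in B$. Since $Y$ commutes with $\chi'\psi(B)$, we have $uYu^*\subseteq N$. ∎

**Proof of Theorem B.** Lemma 5.3(2) gives condition (c) of Theorem A, so $N\prec C$.

Let $(a_j)$ be dense in the unit ball of $A$, with $a_1=0$. For $g\in\mathbb N^{\mathbb N}$, let $X_g$ be the box defined by the sets $\{a_j:j\le g(n)\}$. For divergent $f$, let $X_{g,f}\subseteq N$ be the box defined by the sets
$$\{a_j:\ j\le g(n),\ \|[a_j,b_{i,n}]\|\le1/f(n)\text{ for all }i\le f(n)\}.$$
Every contraction $x\in C$ has a lift $(a_{j(n)})_n$, and then $x\in X_g$ whenever $g\ge_{\mathcal F}j$. If $x\in N$, Lemma 5.1 shows that $x\in X_{g,f}$ for all such $g$ and all slow $f$.

Assume $\operatorname{cf}(\mathcal F)=\operatorname{lcf}(\mathcal F)=\aleph_1$. Then the unit balls of $C$ and $N$ are unions of boxes $X_\alpha$ and $Y_\alpha$, respectively, for $\alpha<\omega_1$. We construct unitaries $u_\alpha$ and increasing small sets $Z_\alpha$ such that
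$$u_\alpha Z_\alpha u_\alpha^*\subseteq N,\qquad \operatorname{Ad}u_\beta|_{Z_\alpha}=\operatorname{Ad}u_\alpha|_{Z_\alpha}\quad(\alpha<\beta).$$

Start with $u_0=1$ and $Z_0=\{0\}$. Given stage $\alpha$, Lemma 5.3(2) provides a unitary $v$ that commutes with $u_\alpha Z_\alpha u_\alpha^*\cup Y_\alpha$ and conjugates $u_\alpha X_\alpha u_\alpha^*$ into $N$. Set
$$u_{\alpha+1}=vu_\alpha,\qquad Z_{\alpha+1}=Z_\alpha\cup X_\alpha\cup u_\alpha^*Y_\alpha u_\alpha.$$
At a countable limit $\lambda$, put $Z_\lambda=\bigcup_{\alpha<\lambda}Z_\alpha$. Obtain $u_\lambda$ from Lemma 5.2, applied to the pairs $(x,u_\alpha xu_\alpha^*)$ with $x\in Z_\alpha$ and $\alpha<\lambda$. These form countably many boxes, and any finitely many of them are handled exactly by some $u_\beta$ with $\beta<\lambda$.

For $x\in C$, let $\Phi(x)$ be the eventual value of $u_\alpha xu_\alpha^*$. On each countable set, $\Phi$ agrees with an inner automorphism. So $\Phi$ is an injective homomorphism $C\to N$. Its range contains every $Y_\alpha$, so it is onto. The isomorphism $\Phi^{-1}:N\to C$ is unitarily conjugate to the inclusion on every countable set, as required.

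For the last assertion, note that $\operatorname{cf}(\mathcal F)\le\mathfrak d$ always. For the Fréchet filter also $\operatorname{lcf}(\mathcal F)\le\mathfrak d$. Indeed, as $g$ ranges over a dominating family of strictly increasing functions, the functions $n\mapsto\max(\{1\}\cup\{k:g(k)\le n\})$ are coinitial. ∎

**Proof of Corollary 1.** (1) Necessity follows from Theorem A. Sufficiency follows from Theorem B and the example after the definition in §1.

(2) The forward implication is (I). Conversely, Theorem A shows that $A$ is nuclear and gives a unitary $u\in A^{\mathcal U}$ with $uAu^*\subseteq F$. Since $A$ is simple and nuclear, multiplication identifies $A\otimes F$ with $C^*(A,F)$. This subalgebra is elementary, so $a\mapsto a\otimes1$ and $a\mapsto1\otimes uau^*$ are approximately unitarily equivalent in it. Applying
$$A\otimes F\xrightarrow{\ \mathrm{id}\otimes\operatorname{Ad}u^*\ }A\otimes A^{\mathcal U}\longrightarrow(A\otimes A)^{\mathcal U}$$
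shows that $A$ has approximately inner half-flip.

As $A$ also embeds into $F$, we have $A\cong A\otimes A$ [FHRT, Theorem 2.1]. By Theorem A(b), all embeddings of $A$ into $A^{\mathcal U}$ are unitarily conjugate. These last two properties imply strong self-absorption [FHRT, Theorem 2.14]. ∎

## 6. Proof of Theorem C

Keep the notation of §5, with $B$ infinite-dimensional. We use the following isomorphism invariant.

For an infinite regular cardinal $\kappa$, a *central $\kappa$-sequence* in an algebra $M$ is a sequence $(x_\alpha)_{\alpha<\kappa}$ of contractions outside the centre of $M$, such that each element of $M$ commutes with $x_\alpha$ for all sufficiently large $\alpha$.

**Lemma 6.1.** *If $A^{\mathcal V}$ has a central $\kappa$-sequence, then $\kappa=\operatorname{cf}(\mathcal V)$.*

*Proof.* For $x\in A$ put $\delta(x)=\sup\|[y,x]\|$, where $y$ ranges over the contractions of $A$. We claim that for each finite $K\subseteq A$ there is a contraction $s\in A$ with
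$$\|[s,x]\|\ge\delta(x)/3\qquad(x\in K). \tag{6.1}$$

Discard the central elements of $K$. For the others, choose contractions $y_x$ with $\|[y_x,x]\|>\delta(x)/3$. In a copy of $B$ inside $A'\cap A^{\mathcal V}$, choose pairwise orthogonal positive elements $e_x$ of norm one. Since $B$ is simple and nuclear, this copy and $A$ generate $A\otimes B$. Thus $s=\sum_xy_xe_x$ is a contraction with $\|[s,x]\|\ge\|[y_x,x]\|$. Łoś's theorem gives (6.1).

Applying (6.1) in each coordinate, we find for every box in $A^{\mathcal V}$ a single element that commutes with none of its noncentral members.

Put $\lambda=\operatorname{cf}(\mathcal V)$. The unit ball of $A^{\mathcal V}$ is the union of an increasing $\lambda$-sequence of boxes $X_g$. If $\kappa\ne\lambda$, regularity implies that one of these boxes contains cofinally many terms of any given $\kappa$-sequence of contractions. That sequence therefore cannot be a central $\kappa$-sequence. ∎

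Next we construct elements of $N$ from central sequences in $B$. Since $B$ is not type I, its central sequence algebra is noncommutative [AK]. So there are $c>0$ and contractions $y_k,z_k\in B$ with
$$\|[z_k,b_i]\|<1/k\quad(i\le k),\qquad\|[y_k,z_k]\|>c. \tag{6.2}$$
Choose contractive lifts $(y_{k,n})_n$ and $(z_{k,n})_n$. For each $k$, these lifts satisfy (6.2) for a set of $n$ in $\mathcal F$. For the Fréchet filter, the lower bound holds because $B$ is simple, so that $B\to A^\infty\to A^{\mathcal V}$ is isometric for every $\mathcal V$.

Put $z^f=(z_{f(n),n})_n$. By Lemma 5.1, for all slow $f$ the element $z^f$ lies in $N$ and is not central in $C$. As $N\prec C$, it is not central in $N$ either.

**Lemma 6.2.** *The algebra $N=B'\cap A^{\mathcal U}$ has central $\kappa$-sequences for both $\kappa=\operatorname{cf}(\mathcal U)$ and $\kappa=\operatorname{lcf}(\mathcal U)$.*

*Proof.* Write the unit ball of $A^{\mathcal U}$ as an increasing union of boxes $X_\alpha$, $\alpha<\operatorname{cf}(\mathcal U)$. By Lemma 5.3(1), $X_\alpha'\cap N$ contains a copy of $B$. Choosing a noncentral contraction in each copy gives the first sequence.

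An element $s=(s_n)_n\in N$ commutes with each $z_k$. So the sets $\{n:\|[s_n,z_{k,n}]\|<1/k\}$ belong to $\mathcal U$. By Lemma 5.1, $s$ commutes with $z^f$ for all slow $f$. Take a decreasing coinitial sequence $(f_\alpha)_{\alpha<\operatorname{lcf}(\mathcal U)}$ of divergent functions. A tail of $(z^{f_\alpha})$ is the second sequence. ∎

**Proof of Theorem C.** (1) The first assertion follows from Lemmas 6.1 and 6.2. The second follows from the first and Theorem B.

(2) By (1), it suffices to find an ultrafilter with $\operatorname{cf}\ne\operatorname{lcf}$. Fix any $\mathcal V$. Since CH fails, (DS) gives $\mathcal U$ with $\operatorname{lcf}(\mathcal U)\in\{\aleph_1,\aleph_2\}\setminus\{\operatorname{cf}(\mathcal V)\}$. On the countable set $\mathbb N^2$, consider
$$\mathcal W=\big\{X:\{i:\{j:(i,j)\in X\}\in\mathcal V\}\in\mathcal U\big\}.$$
The coordinate projections embed the linear orders $\mathbb N^{\mathbb N}/\mathcal U$ and $\mathbb N^{\mathbb N}/\mathcal V$ into $\mathbb N^{\mathbb N^2}/\mathcal W$.

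Any $h(i,j)$ is bounded above, modulo $\mathcal W$, by $g(j)=\max_{i\le j}h(i,j)$. Hence $\operatorname{cf}(\mathcal W)=\operatorname{cf}(\mathcal V)$.

If $h$ diverges along $\mathcal W$, then $f(i)=\lim_{j\to\mathcal V}\min(h(i,j),i)$ diverges along $\mathcal U$ and bounds $h$ below modulo $\mathcal W$. Hence $\operatorname{lcf}(\mathcal W)=\operatorname{lcf}(\mathcal U)\ne\operatorname{cf}(\mathcal W)$.

(3) We use the main theorem of De Bondt and Vignati [DV], which holds under OCA and $\mathrm{MA}_{\aleph_1}$. Let $M$ be a bounded separable metric space, and let $\Phi$ map its reduced power over the Fréchet filter to itself. Suppose there is an automorphism $\alpha$ of $\mathcal P(\mathbb N)/\mathrm{Fin}$ such that, whenever $x,y$ agree asymptotically on $S$, their images agree asymptotically on $\alpha(S)$. The theorem says that
$$\Phi((x_n)_n)=(h_n(x_{\sigma(n)}))_n$$
for some maps $h_n:M\to M$ and some bijection $\sigma$ between cofinite subsets of $\mathbb N$.

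Suppose $\Phi:A^\infty\to N$ is an isomorphism. As $A$ is simple, it has a faithful irreducible representation. Kaplansky density and Stampfli's formula for the norm of an inner derivation give $\delta(x)=2\operatorname{dist}(x,\mathbb C1)$ on $A$. So the centre of $A^\infty$ is $\ell_\infty/c_0$. By elementarity, this is also the centre of $N$.

Thus $\Phi$ restricts to an automorphism of $\ell_\infty/c_0$, and the quoted theorem applies to $\Phi$ on the unit ball. Let $T_n$ be the range of $h_n$. The unit ball of $N$ is then exactly the image of $\prod_nT_n$.

Every element of this image commutes with $y_k$. So, for fixed $k$,
$$\sup_{x\in T_n}\|[y_{k,n},x]\|\to0.$$
By (6.2), $\operatorname{dist}(z_{k,n},T_n)>c/3$ for all large $n$. By Lemma 5.1, for all slow $f$ we have $\operatorname{dist}(z_{f(n),n},T_n)>c/3$ for all large $n$. This contradicts $z^f\in N$. ∎

OCA together with $\mathrm{MA}_{\aleph_1}$ is consistent relative to ZFC. So the C\*-case of Corollary 2 follows from (II) and Theorems B and C.

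## 7. The tracial case

Let $A$ be a McDuff II$_1$ factor with separable predual, take $B=E=R$, and use tracial ultrapowers. In §§5–6, read all estimates, density and separability in $\|\cdot\|_2$. Unit balls and contractions still refer to the operator norm. The proofs of Theorem B for ultrafilters and of Theorem C(1),(2) then apply with the following inputs.

- Elementarity of $R'\cap A^{\mathcal U}$ is [FHRT, Theorem 3].
- In Lemma 5.3, the McDuff property supplies asymptotically central embeddings $\chi_k:R\to A$. Two commuting copies of $R$ generate $R\bar\otimes R$, whose flip is approximately inner.
- In (6.2), take anticommuting self-adjoint unitaries $y_k,z_k$ in sufficiently distant factors of $R=\bar\bigotimes M_2$.
- For (6.1), discard the scalars from $K$. By Dixmier's theorem, choose unitaries $u_1,\dots,u_m$ such that $\frac1m\sum_ju_jxu_j^*$ is as close as desired to $\tau(x)1$ for all $x\in K$. Take a partition of unity into projections $p_j\in A'\cap A^{\mathcal V}$ of trace $1/m$, and put $s=\sum_ju_jp_j$. Then
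$$\|[s,x]\|_2^2=\frac1m\sum_j\|[u_j,x]\|_2^2\ge\Big\|x-\frac1m\sum_ju_jxu_j^*\Big\|_2^2.$$
Since $\delta(x)\le2\|x-\tau(x)1\|_2$, we can arrange $\|[s,x]\|_2>\delta(x)/3$ on $K$. Łoś's theorem gives (6.1).

This also completes the proof of Corollary 2. ∎
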